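\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,lmodern,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Bk}{\mathcal{B}_k}
\newcommand{\Uk}{\mathcal{U}_k}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of Poissonian correlations]{A short proof of Poissonian correlations for geometric progressions modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aistleitner, Baker, Technau and Yesha asserts that the powers of almost every real number $\alpha>1$ have Poissonian correlations of all orders modulo one, and that the same is true for a class of sequences of merely superpolynomial growth. We give a short, self-contained proof of the full result. A difference operator reduces the oscillatory integrals to one integration by parts, and the rank--nullity theorem disposes of all degenerate terms at once. The argument bounds every even moment of the correlation sums, so no passage to a subsequence is needed, and it yields the almost sure error term $O(N^{-1/2+\varepsilon})$.
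\end{abstract}

\maketitle

\section{Introduction}

A real sequence $\vartheta=(\vartheta_n)_{n\ge1}$ is uniformly distributed modulo one if its fractional parts $\{\vartheta_n\}$ visit each subinterval of $[0,1)$ with limiting frequency equal to the length of that subinterval. Koksma \cite{Koksma} showed that $(\alpha^n)_{n\ge1}$ has this property for Lebesgue almost every $\alpha>1$.

Correlations describe the first $N$ fractional parts at the much finer scale $1/N$. Given $k\ge2$, write $\Bk=\Bk(N)$ for the set of $k$-tuples of distinct elements of $\{1,\dots,N\}$. For a test function $f\in C_c^\infty(\R^{k-1})$, always assumed real-valued, put
\[
R_k(f,\vartheta,N)=\frac1N\sum_{\bfx\in\Bk}\sum_{\bfz\in\Z^{k-1}}f\bigl(N(\Delta(\bfx)-\bfz)\bigr),
\qquad
\Delta(\bfx)=(\vartheta_{x_j}-\vartheta_{x_{j+1}})_{1\le j<k}.
\]
The $k$-point correlation of $(\{\vartheta_n\})_{n\ge1}$ is \emph{Poissonian} if $R_k(f,\vartheta,N)\to\int f$ as $N\to\infty$ for every test function $f$.

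Aistleitner and Baker \cite{AB} established the case $k=2$ of the next statement and conjectured the remaining cases. These were settled by Aistleitner, Baker, Technau and Yesha \cite{ABTY}.

\begin{thm}[{\cite[Theorem 1.1]{ABTY}}]\label{thm:powers}
The sequence $(\{\alpha^n\})_{n\ge1}$ has Poissonian correlations of every order $k\ge2$ for almost all $\alpha>1$.
\end{thm}

By \cite[Appendix A]{KR}, the normalized gaps between neighbouring points then have the limiting distribution function $1-e^{-s}$. The main theorem of \cite{ABTY} is more general.

\begin{thm}[{\cite[Theorem 1.2]{ABTY}}]\label{thm:main}
Suppose that the positive real numbers $a_n$ increase with $n$, that
\begin{equation}\label{eq:growth}
a_n/\log n\to\infty\qquad(n\to\infty),
\end{equation}
and that there is a constant $C>0$ with
\begin{equation}\label{eq:spacing}
a_{n+1}-a_n\ge n^{-C}
\end{equation}
for all large $n$. Then $(\{e^{\alpha a_n}\})_{n\ge1}$ has Poissonian correlations of every order $k\ge2$ for almost all $\alpha>0$.
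\end{thm}

As the exponential function maps null sets to null sets, the case $a_n=n$ gives Theorem \ref{thm:powers}. The aim of this paper is a simpler proof of Theorem \ref{thm:main}. Its only inputs are calculus, linear algebra, Poisson summation and monotone convergence. It also supplies a rate of convergence, which is not contained in \cite{ABTY}.

\begin{thm}\label{thm:rate}
Let $(a_n)$ be as in Theorem \ref{thm:main}, and fix $k\ge2$, $f\in C_c^\infty(\R^{k-1})$ and $\varepsilon>0$. For almost all $\alpha>0$,
\[
R_k\bigl(f,(e^{\alpha a_n})_{n\ge1},N\bigr)=\int_{\R^{k-1}}f+o(N^{-1/2+\varepsilon})\qquad(N\to\infty).
\]
\end{thm}

We close the introduction with the most closely related work. Rudnick and Zaharescu \cite{RZ} obtained Poissonian correlations of all orders for almost all dilates of a lacunary integer sequence. The method of \cite{ABTY} grew out of the study of $(\{n^\alpha\})_{n\ge1}$ by Technau and Yesha \cite{TY}. Algom, Chang, Wu and Wu \cite{ACWW} extended Theorem \ref{thm:powers} to non-atomic self-similar measures, and so gave it a second proof. Their method rests on a large deviations estimate of Tsujii, and it ends with the same subsequence argument as \cite{ABTY}. For the pair correlation of $(\{n^\alpha\})_{n\ge1}$, Shubin \cite{Shubin} enlarged the range of exponents in \cite{TY}. He too works with first rather than higher derivatives, which he combines with moments of the zeta function and exponent pairs.

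\section{Outline of the argument}

From now on $\vartheta_n=e^{\alpha a_n}$ with $(a_n)$ as in Theorem \ref{thm:main}, and the correlation sum is written $R_k(f,\alpha,N)$. We let $\alpha$ range over $\J=[A,A+1]$, where $A>0$ is fixed. As in \cite{ABTY}, Poisson summation leads to the integrals
\[
I(\phi)=\int_\J e(\phi(\alpha))\dd\alpha,\qquad e(z)=e^{2\pi\mathrm{i}z},
\]
where $\phi(\alpha)=\sum_n c_ne^{\alpha a_n}$ has a bounded number of non-zero coefficients, all of them integers. Three tasks remain, and we handle each in a different way from \cite{ABTY}.

The first is to show that $I(\phi)$ decays faster than any power of the largest index $m$ with $c_m\neq0$. In \cite{ABTY} this comes from the explicit inverse of a Vandermonde matrix, a repulsion principle for the derivatives of $\phi$, and a van der Corput lemma for several derivatives at once, quoted from \cite[Lemma 3.3]{TY}. We apply instead a difference operator which annihilates every term of $\phi'$ but the last. It shows that $\phi'$ is small only on very short intervals, and elsewhere we integrate by parts.

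The second is to count the terms in which coefficients vanish or cancel, so that $m$ is small. In \cite[Proposition 5.5]{ABTY} the terms of a truncated series for the variance are classified by six sets of indices and then treated in two cases. We neither truncate nor distinguish patterns of cancellation. The frequencies in question lie in the kernel of a single linear map, and a lower bound for its rank is all we need.

The third is to deduce convergence almost everywhere. The variance bound $O(N^{-1+\varepsilon})$ of \cite{ABTY} is not summable, and is therefore followed by a subsequence and sandwiching argument, quoted from \cite[Proposition 7.1]{TY}. Our rank bound works equally well for every even moment. The fourth moment is $O(N^{-2})$, and can simply be summed over $N$.

The expansion \eqref{eq:poisson}, the use of Rolle's theorem to count zeros, the statement of Corollary \ref{cor:integral} and the idea of counting free frequencies are taken from \cite{ABTY,TY}. The other tools have classical origins. Annihilating exponentials by differences is Prony's device, and Lemma \ref{lem:difference} is an elementary inequality of the kind found in Tur\'an's power sum method \cite{Turan}. For the passage from sublevel sets to oscillatory integrals, see \cite{CCW,Rogers}. Summing fourth moments is how Cantelli proved the strong law of large numbers.

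\section{Preliminaries}

\subsection{Notation}
The symbols $\ll$ and $O$ mean the same thing. Their constants may depend on $(a_n)$ and on the fixed data $A,k,f,p,L,\eta$, and on nothing else.

\subsection{Oscillatory integrals}
We use the first derivative test in the following form.

\begin{lem}\label{lem:test}
Let $\phi(\alpha)=\sum_{i\le\ell}d_ie^{b_i\alpha}$ with real $d_i,b_i$, and let $\delta,\lambda>0$. If every closed subinterval of $\J$ of length $\delta$ contains a point where $|\phi'|\ge\lambda$, then $|I(\phi)|\le\ell(\delta+1/\lambda)$.
\end{lem}

\begin{proof}
A real linear combination of $\ell$ real exponentials either vanishes identically or has fewer than $\ell$ real zeros. This follows by induction: divide by one of the exponentials, differentiate, and use Rolle's theorem. Applying this to $\phi''$, we cut $\J$ into at most $\ell$ closed intervals on which $\phi'$ is monotone.

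Within each of them the set where $|\phi'|<\lambda$ is an interval. By hypothesis its length, and hence its contribution, is at most $\delta$. What remains is at most two intervals $[s,t]$ on which $\phi'$ is monotone, has constant sign and satisfies $|\phi'|\ge\lambda$. For these,
\[
\Bigl|\int_s^te(\phi)\dd\alpha\Bigr|
=\frac1{2\pi}\biggl|\Bigl[\frac{e(\phi)}{\phi'}\Bigr]_s^t-\int_s^te(\phi)\Bigl(\frac1{\phi'}\Bigr)'\dd\alpha\biggr|
\le\frac{3}{2\pi\lambda}<\frac1{2\lambda}.\qedhere
\]
\end{proof}

\section{The differencing principle}

\begin{lem}\label{lem:difference}
Let $\psi(\alpha)=\sum_{i\le\ell}d_ie^{b_i\alpha}$, where all $b_i$ are non-negative and $b_\ell-b_i\ge\gamma>0$ for $i<\ell$. Then for all $\alpha\in\R$ and $h>0$,
\[
\max_{0\le j<\ell}|\psi(\alpha+jh)|\ge(\gamma h/2)^{\ell-1}|d_\ell|e^{b_\ell\alpha}.
\]
\end{lem}

\begin{proof}
The operator $D_ig(\alpha)=e^{-b_ih}g(\alpha+h)-g(\alpha)$ multiplies $e^{b\alpha}$ by $e^{(b-b_i)h}-1$. In particular it annihilates $e^{b_i\alpha}$, and so
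\[
D_1\cdots D_{\ell-1}\psi(\alpha)=d_\ell e^{b_\ell\alpha}\prod_{i<\ell}\bigl(e^{(b_\ell-b_i)h}-1\bigr).
\]
Each factor in the product is at least $\gamma h$. The left side expands into $2^{\ell-1}$ terms, each of the form $\kappa\,\psi(\alpha+jh)$ with $|\kappa|\le1$ and $0\le j<\ell$.
\end{proof}

This recovers the estimate of \cite[Corollary 4.3]{ABTY}.

\begin{cor}\label{cor:integral}
Fix $L\ge1$ and $\eta>0$. Let $\phi(\alpha)=\sum_{n\le m}c_ne^{\alpha a_n}$, where the $c_n$ are integers, at most $L$ of them are non-zero, and $c_m\ne0$. Then $I(\phi)\ll m^{-\eta}$.
\end{cor}

\begin{proof}
Since $|I(\phi)|\le1$, we may assume that $m$ is large in terms of the fixed data. Then $a_m-a_n\ge m^{-C}$ for all $n<m$, by \eqref{eq:spacing}. Apply Lemma \ref{lem:difference} to $\phi'$, with its zero terms omitted, taking $\gamma=m^{-C}$ and $h=m^{-\eta}$. It shows that every closed subinterval of $\J$ of length $Lh$ contains a point where
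\[
|\phi'|\ge\bigl(\tfrac12m^{-C-\eta}\bigr)^La_me^{Aa_m}\ge m^\eta.
\]
The last inequality holds because $e^{Aa_m}$ outgrows every power of $m$, by \eqref{eq:growth}. Lemma \ref{lem:test} now gives $|I(\phi)|\le L(L+1)m^{-\eta}$.
\end{proof}

\section{Moment estimates}

Fix $k\ge2$ and a test function $f$, and set
\[
E_N(\alpha)=R_k(f,\alpha,N)-\frac{\#\Bk}{N^k}\int f.
\]

\begin{prop}\label{prop:moments}
For each integer $p\ge1$ we have $\displaystyle\int_\J E_N(\alpha)^{2p}\dd\alpha\ll N^{-p}$.
\end{prop}

We first expand the moment. Give an integer vector or matrix $\bfu$ the weight $w(\bfu)=\prod(1+|u|/N)^{-2}$, where $u$ runs over its entries. For a real linear space $V$ of such vectors or matrices,
\begin{equation}\label{eq:weights}
\sum_{\bfu\in V,\ \bfu\text{ integral}}w(\bfu)\le\Bigl(\sum_{u\in\Z}(1+|u|/N)^{-2}\Bigr)^{\dim V}\le(3N)^{\dim V}.
\end{equation}
Indeed, a suitable set of $\dim V$ coordinates determines a point of $V$, and the factors belonging to the other coordinates are at most $1$.

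By Poisson summation, in which the zero frequency gives the term subtracted from $R_k$,
\[
E_N(\alpha)=N^{-k}\sum_{\bfx\in\Bk}\ \sum_{\bfq\in\Z^{k-1}\setminus\{0\}}\widehat f(\bfq/N)\,e\bigl(\langle\bfq,\Delta(\bfx)\rangle\bigr).
\]
Substitute $u_j=q_j-q_{j-1}$ for $1\le j\le k$, with $q_0=q_k=0$. This maps $\Z^{k-1}\setminus\{0\}$ bijectively onto the set $\Uk$ of non-zero vectors in $\Z^k$ with coordinate sum zero. Since $|u_j|\le2\|\bfq\|_\infty$ and $\widehat f(\xi)\ll(1+\|\xi\|_\infty)^{-2k}$, we obtain
\begin{equation}\label{eq:poisson}
E_N(\alpha)=N^{-k}\sum_{\bfx\in\Bk}\sum_{\bfu\in\Uk}\beta(\bfu)\,e\Bigl(\sum_{j\le k}u_j\vartheta_{x_j}\Bigr),
\qquad \beta(\bfu)=\widehat f(\bfq/N)\ll w(\bfu).
\end{equation}
The series converges absolutely and uniformly, so we may raise it to the power $2p$ and integrate term by term. With $L=2pk$, this gives
\begin{equation}\label{eq:expanded}
\int_\J E_N^{2p}\dd\alpha\ll N^{-L}\sum_{X,U}w(U)\,|I(\phi_{X,U})|.
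\end{equation}
Here $X=(x_{ij})$ and $U=(u_{ij})$ run over the $2p\times k$ matrices with rows in $\Bk$ and in $\Uk$ respectively, and
\[
\phi_{X,U}(\alpha)=\sum_{n\ge1}c_n(X,U)e^{\alpha a_n},\qquad c_n(X,U)=\sum_{(i,j):\,x_{ij}=n}u_{ij}.
\]
The saving $N^{-p}$ comes from the following lemma.

\begin{lem}\label{lem:rank}
Fix $X$ as above and an integer $m\ge1$, and let $r$ be the number of distinct integers greater than $m$ which occur in $X$. Let $V$ be the space of real $2p\times k$ matrices $U$ whose rows sum to zero and which satisfy $c_n(X,U)=0$ for all $n>m$. If $V$ contains a matrix with no zero row, then $\dim V\le L-r-p$.
\end{lem}

\begin{proof}
The conditions $c_n(X,U)=0$ for $n>m$ amount to $r$ non-trivial equations in disjoint sets of variables, so they define a space $W$ of dimension $L-r$. The space $V$ is the kernel of the map $\sigma:W\to\R^{2p}$ which lists the row sums. We must show that $\sigma$ has rank at least $p$.

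Let $\bfe_1,\dots,\bfe_{2p}$ be the standard basis of $\R^{2p}$, and let $M_{ij}$ be the matrix with $1$ in position $(i,j)$ and zeros elsewhere. Take $U\in V$ with no zero row, and for each $i$ choose $j$ with $u_{ij}\ne0$. If $x_{ij}\le m$, then $M_{ij}\in W$, and we put $\bfv_i=\sigma(M_{ij})=\bfe_i$. If $x_{ij}=n>m$, then $c_n(X,U)=0$ forces $n$ to occur in a second position $(i',j')$. Here $i'\ne i$, because the entries in a row of $X$ are distinct. Then $M_{ij}-M_{i'j'}\in W$, and we put $\bfv_i=\sigma(M_{ij}-M_{i'j'})=\bfe_i-\bfe_{i'}$.

The $i$-th coordinate of $\bfv_i$ is non-zero. Hence the supports of a maximal linearly independent subfamily of $\bfv_1,\dots,\bfv_{2p}$ cover all $2p$ coordinates. Each support has at most two elements, so the subfamily has at least $p$ members.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Define the \emph{level} of a pair $(X,U)$ in \eqref{eq:expanded} as the least integer $m\ge1$ such that $c_n(X,U)=0$ for all $n>m$. A pair of level $m$ satisfies
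\[
I(\phi_{X,U})\ll m^{-L-2}.
\]
This is trivial for $m=1$. For $m\ge2$ we have $c_m(X,U)\ne0$, and Corollary \ref{cor:integral} applies.

Fix $m\ge1$ and $0\le r\le L$. The number of $X$ containing exactly $r$ distinct integers greater than $m$ is at most $N^r(m+r)^L\ll N^rm^L$: choose these $r$ integers first, and then the entries. For each such $X$, the matrices $U$ for which $(X,U)$ has level $m$ lie in the space $V$ of Lemma \ref{lem:rank} and have no zero row. If there are any, that lemma and \eqref{eq:weights} show that their total weight is $O(N^{L-r-p})$. Therefore \eqref{eq:expanded} yields
\[
\int_\J E_N^{2p}\dd\alpha\ll N^{-L}\sum_{m\ge1}m^{-L-2}\sum_{r=0}^LN^rm^L\cdot N^{L-r-p}\ll N^{-p}\sum_{m\ge1}m^{-2}\ll N^{-p}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rate}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ and $f$. By Proposition \ref{prop:moments} with $p=2$ and monotone convergence, $\sum_NE_N^4$ is integrable over $\J$. Hence $E_N\to0$ almost everywhere on $\J$. Countably many intervals $\J$ cover $(0,\infty)$, and $\#\Bk/N^k=1+O(1/N)$. Thus for almost all $\alpha>0$,
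\begin{equation}\label{eq:limit}
R_k(f,\alpha,N)\to\int f\qquad(N\to\infty).
\end{equation}

It remains to make the exceptional set independent of $k$ and $f$. For each $k$ and each integer $T\ge1$, choose a test function $\chi\ge0$ equal to $1$ on $[-T,T]^{k-1}$. Choose also a countable subset of the test functions supported in this cube which is dense among them in the uniform norm. For $\alpha$ outside a single null set, \eqref{eq:limit} holds for all of the countably many chosen functions. Fix such an $\alpha$. An arbitrary test function $f$ is supported in one of the cubes, so for each $\delta>0$ there is a chosen $g$ with $|f-g|\le\delta\chi$, where $\chi$ belongs to that cube. Since $R_k$ is a positive linear functional of the test function,
\[
\limsup_{N\to\infty}\Bigl|R_k(f,\alpha,N)-\int f\Bigr|\le2\delta\int\chi.
\]
Letting $\delta\to0$ proves \eqref{eq:limit} for $f$.
\end{proof}

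\begin{proof}[Proof of Theorem \ref{thm:rate}]
Choose $p$ with $2p\varepsilon>1$. By Proposition \ref{prop:moments}, $\sum_N(N^{1/2-\varepsilon}E_N)^{2p}$ is integrable over each interval $\J$. Hence $E_N=o(N^{-1/2+\varepsilon})$ for almost all $\alpha>0$, and we conclude using $\#\Bk/N^k=1+O(1/N)$.
\end{proof}

\end{document}
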